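\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{citetheorem}{Theorem}
\renewcommand{\thecitetheorem}{\Alph{citetheorem}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}

\title{\textsc{A short proof of the convergence of the perimeter cascade\\
in critical $O(n)$-decorated quadrangulations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Curien and Maillard on the nested
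loops of the non-generic critical $O(n)$ model on random quadrangulations,
$n\in(0,2)$: the rescaled perimeters converge in $\ell^\infty$ to a
multiplicative cascade with an explicit Biggins transform. The proof rests on two
exact identities. At every finite perimeter, the face degrees of the gasket are
given by the jumps of a compound Poisson process biased by the inverse of a hitting
time. The mean offspring matrix of the loops is Hilbert's matrix $1/(p+k)$, up to
diagonal factors. The second identity controls all generations at once, with no
estimate on the volume of the map. It gives convergence in $\ell^\theta$ for
every $\theta$ above the Malthusian exponent.
\end{abstract}

\section{Introduction}

Chen, Curien \& Maillard \cite{CCM} showed that the lengths of the nested loops in
a critical $O(n)$-decorated quadrangulation have a scaling limit, which is a
multiplicative cascade built from a stable L\'evy process. We prove their theorem
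by a shorter route and in a stronger topology. The only facts about maps that we
use are the gasket decomposition of Borot, Bouttier \& Guitter \cite{BBG} and
Tutte's slicings formula \cite{Tutte}, stated below as Theorems \ref{th:gasket}
and \ref{th:tutte}. We start with the setting of \cite{CCM}.

\paragraph{The loop model.}
Consider a rooted planar map whose root face has degree $2p$ (the
\emph{perimeter}) and whose other faces (the \emph{internal} ones) are
quadrangles. We decorate it with disjoint simple loops of the dual map, which avoid
the root face and cross quadrangles through opposite edges. Fix $n\in(0,2)$ and
$g,h\ge0$. Give weight $g$ to each empty quadrangle, $h$ to each crossed quadrangle
and $n$ to each loop. Let $F_p$ be the total weight of the decorated maps of
perimeter $2p$. We suppose that $F_p<\infty$ for all $p\ge1$, and write $\P^{(p)}$
for the probability measure proportional to the weight. Set
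\[
 g_k=g\,\Ind_{\{k=2\}}+n h^{2k}F_k,\qquad k\ge1 .
\]
Throughout, $(n;g,h)$ is \emph{non-generic critical} as in
\cite[Definition 1]{CCM}. That is, for some $R>0$ the numbers
\begin{equation}\label{eq:mu}
 \mu(0)=\frac1R,\qquad \mu(k)=\frac12\binom{2k}{k}g_kR^{k-1}\quad(k\ge1)
\end{equation}
form a probability distribution with mean one, and for some $C>0$ and
$\alpha\in(1,2)$,
\begin{equation}\label{eq:tail}
 \mu(k)\sim Ck^{-\alpha-1}\qquad\text{as }k\to\infty .
\end{equation}
In particular $h>0$. The known relation
$\alpha=\frac32\pm\frac1\pi\arccos(n/2)$ will come out of the proof, see
\eqref{eq:relations}.

\paragraph{The two cascades.}
Let $\N^*=\{1,2,\dots\}$, let $\U=\bigcup_{j\ge0}(\N^*)^j$ be the Ulam tree, and
write $|u|$ for the generation of $u\in\U$. The root $\varnothing$ stands for the
boundary of the map. Recursively, the children $u1,u2,\dots$ of $u$ stand for the
outermost loops inside $u$, by decreasing length. Ties are broken by a
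deterministic rule that only looks outside the loops being ranked. (Any other rule
gives the same result, see the last remark of the paper.) Under $\P^{(p)}$, let
$\chi^{(p)}(u)$ be half the length of the loop $u$. We put
$\chi^{(p)}(\varnothing)=p$, and $\chi^{(p)}(u)=0$ when there is no loop $u$.

Let $\zeta$ be a centered $\alpha$-stable L\'evy process without negative jumps,
and let $\tau$ be the first time at which it reaches $-1$. Rank its jumps on
$[0,\tau]$ in decreasing order, and call $\nu_\alpha$ the law of this sequence
\emph{biased by $1/\tau$}, that is, under the probability measure with density
$\tau^{-1}/\E[\tau^{-1}]$. A linear time change of $\zeta$ does not affect
$\nu_\alpha$. Given independent sequences $(\xi^u)_{u\in\U}$ of law $\nu_\alpha$,
the limiting cascade is defined by $Z_\alpha(\varnothing)=1$ and
$Z_\alpha(ui)=Z_\alpha(u)\,\xi^u(i)$. Its \emph{Biggins transform} is
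$\phi_\alpha(\theta)=\E[\sum_{i\ge1}Z_\alpha(i)^\theta]$.

\begin{theorem}[Scaling limit of the perimeters]\label{th:main}
We have
\[
 \big(p^{-1}\chi^{(p)}(u)\big)_{u\in\U}\ \xrightarrow[p\to\infty]{(d)}\
 \big(Z_\alpha(u)\big)_{u\in\U}
\]
in $\ell^\infty(\U)$, and in $\ell^\theta(\U)$ for every
$\theta>\min(2,2\alpha-1)$. Moreover,
\begin{equation}\label{eq:biggins}
 \phi_\alpha(\theta)=\frac{\sin(\pi(2-\alpha))}{\sin(\pi(\theta-\alpha))}
 \quad\text{if }\theta\in(\alpha,\alpha+1),\qquad
 \phi_\alpha(\theta)=\infty\quad\text{otherwise.}
\end{equation}
\end{theorem}

\begin{remark}
The $\ell^\infty(\U)$ convergence and \eqref{eq:biggins} are Theorem 1 of
\cite{CCM}, where $\ell^\theta$ convergence is obtained on finitely many
generations. Our range of $\theta$ is optimal. Indeed, for
$\theta=\min(2,2\alpha-1)$ it is shown in \cite{CCM} that
$\sum_{|u|=j}Z_\alpha(u)^\theta$ has a non-zero limit as $j\to\infty$.
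\end{remark}

The proof has three steps.

\paragraph{An exact description of the first generation.}
For $p\in\N^*$ we always write $q=p+1$. Define
\[
 \Pi_p=q^{\alpha}\sum_{k\ge0}\mu(k)\,\delta_{(k-1)/q},\qquad
 \Pi_\infty(\dd x)=Cx^{-\alpha-1}\Ind_{\{x>0\}}\,\dd x .
\]
For $p\in\N^*\cup\{\infty\}$, let $\mathcal P_p$ be a Poisson point process on
$(0,\infty)\times\R$ with intensity $\dd t\,\Pi_p(\dd x)$. We call an atom $(t,x)$
a \emph{jump} of size $x$ at time $t$, even if $x=0$. Let $Y^{(p)}$ be the centered
L\'evy process given by the compensated sum of these jumps, and put
\[
 \tau^{(p)}=\inf\{t\ge0:Y^{(p)}_t\le-1\},\qquad c_p=\E\big[1/\tau^{(p)}\big].
\]
We take $\zeta=Y^{(\infty)}$. For finite $p$ the compensation vanishes, since
$\mu$ has mean one. Thus $qY^{(p)}$ is a continuous-time random walk with integer
steps at least $-1$.

In Section \ref{sec:first} we show that the face degrees of the gasket are given
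\emph{exactly} by the jumps of $Y^{(p)}$ up to $\tau^{(p)}$, biased by
$1/\tau^{(p)}$. The discrete law therefore has the same form as $\nu_\alpha$, and
its convergence follows from that of $Y^{(p)}$ and $c_p$.

\paragraph{Two formulas for the biased jumps.}
One computation, done in Section \ref{sec:formula}, serves both the discrete and
the continuous model. For $p=\infty$ it gives \eqref{eq:biggins} at once.

\begin{proposition}\label{prop:formula}
Let $p\in\N^*\cup\{\infty\}$, and let $f:\R\to[0,\infty]$ be measurable and vanish
on $(-\infty,0)$. Then
\begin{equation}\label{eq:formula}
 \E\Bigg[\frac1{\tau^{(p)}}\sum_{(t,x)\in\mathcal P_p,\ t\le\tau^{(p)}}f(x)\Bigg]
 =\int\frac{f(x)}{1+x}\,\Pi_p(\dd x)
 \qquad\text{and}\qquad
 c_p=\int\frac{x^2}{1+x}\,\Pi_p(\dd x)\in(0,\infty).
\end{equation}
\end{proposition}

\paragraph{All generations at once.}
The main difficulty in Theorem \ref{th:main} is to rule out that one of the many
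small loops surrounds a macroscopic one. Estimates valid only for large perimeters
do not suffice for this. In Section \ref{sec:cascade} we compute the mean
offspring matrix of $\chi^{(p)}$ exactly. For $\theta\in(\alpha,\alpha+1)$ this
provides a function $H(k)\sim k^\theta$ such that
\[
 \E\Big[\sum_{i\ge1}H\big(\chi^{(p)}(i)\big)\Big]\le\phi_\alpha(\theta)H(p)
 \qquad\text{for \emph{every} }p\ge1 .
\]
The constant is exactly that of the limiting cascade, so one application of
Fatou's lemma on the whole tree ends the proof.

\paragraph{Related works.}
The proof in \cite{CCM} codes a pointed gasket by a random walk, through the
bijections of Bouttier--Di~Francesco--Guitter and of Janson--Stef\'ansson.
Removing the point biases the walk by the inverse of the number of vertices, which
is compared with a hitting time by three large deviation bounds. The
$\ell^\infty$ convergence then requires moment asymptotics for each generation, an
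argument with optional lines, and Budd's asymptotics for the expected volume
\cite{Budd}. None of these is needed here. We keep two ideas from \cite{CCM}: the
first generation is treated by an invariance principle, and the deep generations
by a supermartingale of the form $\sum_{|u|=j}H(\chi^{(p)}(u))$.

The first identity in \eqref{eq:formula} is due to \cite{CCM}, where it is proved
for discrete-time walks by Kemperman's formula and extended to L\'evy processes by
approximation. The direct proof that we give, by inserting a jump and using
exchangeability, follows an argument of Ang, Cai, Sun \& Wu for stable processes
\cite{ACSWa,ACSWb}.

The kernel $1/(p+k)$ is familiar from the enumeration of bipartite maps with two
boundaries, see \cite{CF}. Up to diagonal factors, it also governs Budd's
ricocheted random walk \cite{Budd} and the chain of loops around a typical vertex,
which A\"id\'ekon, Da~Silva \& Hu \cite{ADH} use to find the scaling limit of the
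volume. Testing this kernel against powers is the classical proof of Hilbert's
inequality \cite[Chapter IX]{HLP}. What we have not found in earlier work is the
exact representation of Lemma \ref{lem:exact}, and the derivation of Theorem
\ref{th:main} from the inequality of Lemma \ref{lem:drift}.

\section{The first generation}\label{sec:first}

This section establishes the following statement. It uses Proposition
\ref{prop:formula}, whose proof is independent of the rest of the paper.

\begin{proposition}\label{prop:first}
As $p\to\infty$, we have $c_p\to c_\infty$, and the law of
$(p^{-1}\chi^{(p)}(i))_{i\ge1}$ converges weakly to $\nu_\alpha$ in the space of
sequences tending to zero, with the supremum norm.
\end{proposition}

\subsection{The gasket and the slicings formula}

Delete all the edges crossed by a loop. The connected component of the boundary is
a rooted bipartite map, called the \emph{gasket}.

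\begin{citetheorem}[Gasket decomposition {\cite[Section 2]{BBG}}]\label{th:gasket}
Under $\P^{(p)}$, the gasket equals a given rooted bipartite planar map of
perimeter $2p$ with probability $F_p^{-1}\prod_f g_{\deg(f)/2}$, the product
running over internal faces. Given the gasket, its internal faces are filled
independently. With probability $nh^{2k}F_k/g_k$, a face of degree $2k$ contains
one outermost loop, of length $2k$, which surrounds a decorated map of law
$\P^{(k)}$. Otherwise $k=2$ and the face is an empty quadrangle.
\end{citetheorem}

In particular $\chi^{(p)}$ has the \emph{branching property}. Given the labels up
to generation $j$, the vertices of generation $j$ reproduce independently, and the
children of a vertex with label $k\ge1$ have the law of $(\chi^{(k)}(i))_{i\ge1}$.

\begin{citetheorem}[Slicings formula \cite{Tutte}, see also \cite{CF}]\label{th:tutte}
Let $k_1,\dots,k_r\ge1$. The number of planar maps with $r$ numbered faces of
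degrees $2k_1,\dots,2k_r$, each with a marked corner, is
\[
 \frac{(E-1)!}{V!}\prod_{i=1}^r k_i\binom{2k_i}{k_i},
\]
where $E=\sum_ik_i$ and $V=E-r+2$ are the numbers of edges and of vertices.
\end{citetheorem}

\subsection{The law of the face degrees}

Fix $p\in\N^*$. For $k\ge1$, let $D_k$ be the number of internal faces of degree
$2k$ in the gasket. Let $\widetilde D_k$ be the number of jumps of size $(k-1)/q$
made by $Y^{(p)}$ up to time $\tau^{(p)}$.

\begin{lemma}\label{lem:exact}
The law of $(D_k)_{k\ge1}$ under $\P^{(p)}$ is the law of
$(\widetilde D_k)_{k\ge1}$ biased by $1/\tau^{(p)}$. Furthermore,
\begin{equation}\label{eq:Fp}
 F_p=p\binom{2p}{p}R^{p+1}\,b_p,\qquad\text{where }\ b_p=\frac{c_p}{(p+1)^{\alpha+1}} .
\end{equation}
\end{lemma}

\begin{proof}
Fix non-negative integers $(d_k)_{k\ge1}$ with finite sum, and put
\[
 d_0=q+\sum_{k\ge1}(k-1)d_k,\qquad N=\sum_{k\ge0}d_k=q+\sum_{k\ge1}kd_k\ \ge2 .
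\]
A gasket with $D_k=d_k$ for all $k\ge1$ has $N-1$ edges and $d_0$ vertices. Rooted
maps have no non-trivial automorphism, so we count these gaskets by dividing the
formula of Theorem \ref{th:tutte} by $\prod_{k\ge1}d_k!\,(2k)^{d_k}$. Theorem
\ref{th:gasket} and \eqref{eq:mu} then give
\begin{align}
 F_p\,\P^{(p)}(D_k=d_k\ \forall k\ge1)
 &=p\binom{2p}{p}\frac{(N-2)!}{d_0!}\prod_{k\ge1}\frac1{d_k!}
   \bigg(\frac12\binom{2k}{k}g_k\bigg)^{d_k}\notag\\
 &=p\binom{2p}{p}R^{q}\,(N-2)!\prod_{k\ge0}\frac{\mu(k)^{d_k}}{d_k!}.
 \label{eq:mapside}
\end{align}

We turn to the walk $qY^{(p)}$, which equals $-q$ at time $\tau^{(p)}$. If
$\widetilde D_k=d_k$ for all $k\ge1$, then by that time it has made $d_0$ negative
steps, and $N$ steps in all. There are $N!/\prod_{k\ge0}d_k!$ sequences made of
these steps. By the cycle lemma \cite[Lemma 6.1]{Pitman}, exactly $q$ of the $N$
cyclic shifts of each sequence first reach $-q$ at the last step. Given such a
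sequence of steps, $\tau^{(p)}$ is a sum of $N$ independent exponential variables
of rate $q^\alpha$, so its inverse has mean $q^\alpha/(N-1)$. Hence
\begin{equation}\label{eq:walkside}
 \E\Big[\frac1{\tau^{(p)}}\Ind_{\{\widetilde D_k=d_k\ \forall k\ge1\}}\Big]
 =\frac{q^\alpha}{N-1}\cdot\frac qN\cdot N!\prod_{k\ge0}\frac{\mu(k)^{d_k}}{d_k!}
 =q^{\alpha+1}(N-2)!\prod_{k\ge0}\frac{\mu(k)^{d_k}}{d_k!}.
\end{equation}
Thus \eqref{eq:mapside} is \eqref{eq:walkside} times
$p\binom{2p}{p}R^qq^{-\alpha-1}$, a factor that does not depend on $(d_k)$. This
proves the first claim, and summing over $(d_k)$ gives \eqref{eq:Fp}.
\end{proof}

\subsection{Scaling limit}

\begin{proof}[Proof of Proposition \ref{prop:first}]
Let $f$ be continuous on $[-\frac12,\infty)$, with $|f(x)|$ at most a constant
times $x^2/(1+x)$. Writing $x_q=\lceil qx\rceil/q$, we have
\[
 \int f\,\dd\Pi_p=q^\alpha\mu(0)f(-1/q)
 +\int_0^\infty q^{\alpha+1}\mu(qx_q+1)f(x_q)\,\dd x
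 \ \xrightarrow[p\to\infty]{}\ \int f\,\dd\Pi_\infty .
\]
Indeed, the first term is $O(q^{\alpha-2})$. By \eqref{eq:tail}, the integrand
tends to $Cx^{-\alpha-1}f(x)$ and is dominated by a constant times
$x^{1-\alpha}/(1+x)$.

With $f(x)=x^2/(1+x)$ we get $c_p\to c_\infty$, by \eqref{eq:formula}. With
$f(x)=e^{\mathrm i\lambda x}-1-\mathrm i\lambda x$ we get $Y^{(p)}_1\to\zeta_1$ in
law. By a theorem of Skorokhod \cite[Theorem 15.17]{Kallenberg}, L\'evy processes
that converge in law at time $1$ can be coupled so as to converge in probability,
uniformly on compact time intervals. It is enough to prove the proposition along a
subsequence of any given subsequence. We may therefore assume that
$Y^{(p)}\to\zeta$ locally uniformly, almost surely.

Let $J^{(p)}$ be the ranked sequence of the positive jumps of $Y^{(p)}$ up to
$\tau^{(p)}$, completed with zeros, and let $\tau_a=\inf\{t:\zeta_t\le-a\}$. Fix
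$\varepsilon\in(0,1)$. For large $p$ we have $|Y^{(p)}-\zeta|<\varepsilon$ on
$[0,\tau_2]$. Since ranking does not increase distances in the supremum norm, this
implies
\[
 \tau_{1-\varepsilon}\le\tau^{(p)}\le\tau_{1+\varepsilon}
 \qquad\text{and}\qquad
 \|J^{(p)}-J^{(\infty)}\|_\infty\le2\varepsilon
 +\sup_{\tau_{1-\varepsilon}\le t\le\tau_{1+\varepsilon}}(\zeta_t-\zeta_{t-}).
\]
The times $\tau_{1\pm\varepsilon}$ are monotone in $\varepsilon$ and distributed
as $(1\pm\varepsilon)^\alpha\tau$, so they tend to $\tau$ almost surely as
$\varepsilon\to0$. Having no negative jumps, $\zeta$ is continuous at $\tau$.
Hence $\tau^{(p)}\to\tau$ and $J^{(p)}\to J^{(\infty)}$ almost surely. As
$c_p\to c_\infty$, Scheff\'e's lemma shows that $1/\tau^{(p)}\to1/\tau$ in $L^1$.
So the law of $J^{(p)}$ biased by $1/\tau^{(p)}$ converges to $\nu_\alpha$.

By Lemma \ref{lem:exact}, the biased law of $qJ^{(p)}$ is that of the ranked list
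in which each internal face of degree $2k$ of the gasket contributes $k-1$. The
same face contributes $k$ to $(\chi^{(p)}(i))_{i\ge1}$, or possibly $0$ if $k=2$.
The two ranked lists are thus at distance at most $1$. Since $q/p\to1$, the
proposition follows.
\end{proof}

\section{Two formulas for the biased jumps}\label{sec:formula}

\subsection{Proof of Proposition \ref{prop:formula}}

We drop the index $p$ and put $\tau_a=\inf\{t:Y_t\le-a\}$, so that $\tau=\tau_1$.
These times are finite because $Y$ is centered and not constant. Let
$A=\{0,\frac1q,\frac2q,\dots\}$ if $p<\infty$, and $A=[0,\infty)$ if $p=\infty$.
Every non-negative jump size lies in $A$, and $Y_{\tau_a}=-a$ for $a\in A$. We
claim that
\begin{equation}\label{eq:ratio}
 \E\Big[\frac{\tau_1}{\tau_{1+x}}\Big]=\frac1{1+x},\qquad x\in A .
\end{equation}
Suppose that $x=j/r$ for integers $j\ge0$ and $r\ge1$ with $1/r\in A$. By the
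strong Markov property, $\tau_{1+x}$ is a sum of $r+j$ independent copies of
$\tau_{1/r}$, and $\tau_1$ is the sum of the first $r$ of them. So
\eqref{eq:ratio} holds by symmetry. This leaves only irrational $x$ when
$p=\infty$, and these follow by monotonicity in $x$.

Adding to $\mathcal P$ an atom $(t,x)$ with $x\ge0$ raises the path by $x$ from
time $t$ on. If $t>\tau_1$, the new jump comes after the hitting time and is not
counted. If $t<\tau_1$, it is counted, and the hitting time of $-1$ becomes
$\tau_{1+x}$. By the Mecke equation \cite[Theorem 4.1]{LP},
\[
 \E\Bigg[\frac1\tau\sum_{(t,x)\in\mathcal P,\ t\le\tau}f(x)\Bigg]
 =\int\Pi(\dd x)\,f(x)\,\E\bigg[\int_0^{\tau_1}\frac{\dd t}{\tau_{1+x}}\bigg],
\]
and \eqref{eq:ratio} gives the first formula.

For the second, let $\Psi(\lambda)=\int(e^{-\lambda x}-1+\lambda x)\,\Pi(\dd x)$,
an increasing bijection of $[0,\infty)$. The martingale
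$e^{-\lambda Y_t-t\Psi(\lambda)}$ is bounded by $e^\lambda$ up to time $\tau$, so
$\E[e^{-\Psi(\lambda)\tau}]=e^{-\lambda}$. Substituting $s=\Psi(\lambda)$ and
using Tonelli's theorem, we find
\[
 \E\Big[\frac1\tau\Big]=\int_0^\infty\E[e^{-s\tau}]\,\dd s
 =\int_0^\infty e^{-\lambda}\int x(1-e^{-\lambda x})\,\Pi(\dd x)\,\dd\lambda
 =\int\frac{x^2}{1+x}\,\Pi(\dd x).
\]
Here we used that $\Pi$ is carried by $[-\frac12,\infty)$. The last integral is
finite because $\mu$ has a finite mean and $1<\alpha<2$. \qed

\subsection{The Biggins transform}

Recall Euler's integral
\begin{equation}\label{eq:euler}
 \int_0^\infty\frac{x^{s-1}}{1+x}\,\dd x=\frac{\pi}{\sin(\pi s)},\qquad 0<s<1,
\end{equation}
which diverges for all other real $s$. Proposition \ref{prop:formula} with
$p=\infty$ yields
\begin{equation}\label{eq:cinfty}
 c_\infty=\frac{C\pi}{\sin(\pi(2-\alpha))}
 \qquad\text{and}\qquad
 \phi_\alpha(\theta)=\frac{C}{c_\infty}\int_0^\infty\frac{x^{\theta-\alpha-1}}{1+x}\,\dd x .
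\end{equation}
This proves \eqref{eq:biggins}.

\section{Convergence of the whole cascade}\label{sec:cascade}

\subsection{The mean offspring matrix}

Recall $b_k$ from \eqref{eq:Fp}. Proposition \ref{prop:first} shows that
$b_k\sim c_\infty k^{-\alpha-1}$. Given $\theta\in(\alpha,\alpha+1)$, put $H(0)=0$
and
\[
 H(k)=\frac{c_\infty\,k^{\theta-\alpha-1}}{b_k}\quad(k\ge1),
 \qquad\text{so that}\qquad H(k)\sim k^\theta .
\]

\begin{lemma}\label{lem:drift}
For every $\theta\in(\alpha,\alpha+1)$ and every $p\ge1$,
\[
 \E\Big[\sum_{i\ge1}H\big(\chi^{(p)}(i)\big)\Big]\le\phi_\alpha(\theta)\,H(p).
\]
\end{lemma}

\begin{proof}
Let $m(p,k)$ be the mean number of outermost loops of length $2k$ under
$\P^{(p)}$. Combine Lemma \ref{lem:exact} with \eqref{eq:formula}, taking for $f$
the indicator of $\{(k-1)/q\}$. The mean of $D_k$ is then
$c_p^{-1}q^{\alpha+1}\mu(k)/(p+k)$, and Theorem \ref{th:gasket} gives
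\[
 m(p,k)=\frac{\mu^\circ(k)}{(p+k)\,b_p},
 \qquad\text{where }\ \mu^\circ(k)=\mu(k)\,\frac{nh^{2k}F_k}{g_k}.
\]
Now substitute \eqref{eq:mu} for $\mu(k)$ and \eqref{eq:Fp} for $F_k$:
\begin{equation}\label{eq:mucirc}
 \mu^\circ(k)=\frac{n}{2\pi}\,w_k\,(4hR)^{2k}\,b_k,
 \qquad\text{where }\ w_k=\frac{\pi k}{16^k}\binom{2k}{k}^2 .
\end{equation}
Stirling's formula gives $w_k\to1$. Since $w_{k+1}/w_k=(2k+1)^2/(4k(k+1))>1$, we
also have $w_k\le1$.

For $k\neq2$ we have $\mu^\circ(k)=\mu(k)$. Comparing \eqref{eq:mucirc} with
\eqref{eq:tail}, we see that $(4hR)^{2k}$ tends to $2\pi C/(nc_\infty)$. A
sequence of powers with a finite positive limit is constant equal to $1$. With
\eqref{eq:cinfty}, this means that
\begin{equation}\label{eq:relations}
 4hR=1\qquad\text{and}\qquad n=2\sin(\pi(2-\alpha)).
\end{equation}
We arrive at the exact formula
\[
 m(p,k)=\frac{\sin(\pi(2-\alpha))}{\pi}\cdot\frac{w_k}{p+k}\cdot\frac{b_k}{b_p},
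 \qquad p,k\ge1 .
\]
When we multiply by $H(k)$, the factor $b_k$ cancels. As $w_k\le1$ and
$x\mapsto x^{\theta-\alpha-1}/(p+x)$ is decreasing,
\[
 \sum_{k\ge1}m(p,k)H(k)
 \le\frac{\sin(\pi(2-\alpha))}{\pi}\cdot\frac{c_\infty}{b_p}
 \int_0^\infty\frac{x^{\theta-\alpha-1}}{p+x}\,\dd x
 =\phi_\alpha(\theta)\,H(p),
\]
by \eqref{eq:euler} and \eqref{eq:biggins}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Formula \eqref{eq:biggins} is already proved. Since $n<2$, \eqref{eq:relations}
shows that $\alpha\ne\frac32$. Fix $\theta$ strictly between $2$ and $2\alpha-1$.
Then $\theta\in(\alpha,\alpha+1)$ and $\phi_\alpha(\theta)<1$. It suffices to
prove convergence in $\ell^\theta(\U)$ for such $\theta$, because
$\|\cdot\|_{\theta'}\le\|\cdot\|_\theta$ for $\theta\le\theta'\le\infty$.

We first couple the cascades. By Proposition \ref{prop:first} and Skorokhod's
representation theorem, there are random sequences
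$(\xi_k)_{k\in\N^*\cup\{\infty\}}$ such that $\xi_k$ has the law of
$(k^{-1}\chi^{(k)}(i))_{i\ge1}$, $\xi_\infty$ has law $\nu_\alpha$, and
$\xi_k\to\xi_\infty$ almost surely. Put $\xi_0=0$, and take an independent copy
$(\xi^u_k)_k$ of the whole family for each $u\in\U$. Starting from
$\chi^{(p)}(\varnothing)=p$ and $Z_\alpha(\varnothing)=1$, define
\[
 \chi^{(p)}(ui)=\chi^{(p)}(u)\,\xi^u_{\chi^{(p)}(u)}(i),\qquad
 Z_\alpha(ui)=Z_\alpha(u)\,\xi^u_\infty(i).
\]
By the branching property, these processes have the right laws. All the
$Z_\alpha(u)$ are positive, since $\zeta$ jumps infinitely often before $\tau$. So
if $p^{-1}\chi^{(p)}(u)\to Z_\alpha(u)$, then $\chi^{(p)}(u)\to\infty$ and the
convergence passes to the children of $u$. By induction, almost surely,
\begin{equation}\label{eq:pointwise}
 p^{-1}\chi^{(p)}(u)\ \xrightarrow[p\to\infty]{}\ Z_\alpha(u)>0
 \qquad\text{for every }u\in\U .
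\end{equation}

Let $M=1/(1-\phi_\alpha(\theta))$. Iterating Lemma \ref{lem:drift} gives
$\E[\sum_{|u|=j}H(\chi^{(p)}(u))]\le\phi_\alpha(\theta)^jH(p)$, while
$\E[\sum_{|u|=j}Z_\alpha(u)^\theta]=\phi_\alpha(\theta)^j$. Summing over $j$, we
get
\begin{equation}\label{eq:total}
 \E\Big[\sum_{u\in\U}p^{-\theta}H\big(\chi^{(p)}(u)\big)\Big]
 \le M\,\frac{H(p)}{p^\theta}
 \ \xrightarrow[p\to\infty]{}\ M=\E\Big[\sum_{u\in\U}Z_\alpha(u)^\theta\Big].
\end{equation}
We conclude as in the usual proof of the Riesz--Scheff\'e lemma. Let
$K=\sup_{k\ge1}k^\theta/H(k)$, which is finite. Since
$|x-y|^\theta\le x^\theta+y^\theta$ for $x,y\ge0$, the quantity
\[
 Kp^{-\theta}H\big(\chi^{(p)}(u)\big)+Z_\alpha(u)^\theta
 -\big|p^{-1}\chi^{(p)}(u)-Z_\alpha(u)\big|^\theta
\]
is non-negative. By \eqref{eq:pointwise}, it tends almost surely to
$(K+1)Z_\alpha(u)^\theta$. Fatou's lemma for $\E\sum_{u\in\U}$, together with
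\eqref{eq:total}, gives
\[
 (K+1)M\le(K+1)M-\limsup_{p\to\infty}\,
 \E\Big[\sum_{u\in\U}\big|p^{-1}\chi^{(p)}(u)-Z_\alpha(u)\big|^\theta\Big].
\]
Hence $\E\big[\|p^{-1}\chi^{(p)}-Z_\alpha\|_\theta^\theta\big]\to0$ in this
coupling, which proves the theorem. \qed

\begin{remark}
The rule for breaking ties is immaterial. In the coupling above, sample the
decorated maps conditionally on their labels, and relabel them with any other
rule. The coordinates of each $\xi^u_\infty$ are almost surely distinct. So for
fixed $u$ and large $p$, no tie involves $u$ or its ancestors, and
\eqref{eq:pointwise} still holds. The sums in \eqref{eq:total} do not depend on
the rule, and the last step of the proof is unchanged.
\end{remark}

\end{document}
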